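\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[Linear laminates by the energy method]
{Gradient estimates for systems from linear laminates by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35K40, 35R05}
\keywords{Parabolic systems, laminates, partially Dini coefficients,
energy estimates}

\begin{abstract}
We give a short proof of Dong's interior gradient estimates for divergence
form parabolic and elliptic systems whose coefficients and data are only
measurable in one spatial variable, and are Dini continuous in the mean or
H\"older continuous in the other variables. The proof works directly with
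the weak solution and rests on the energy, Poincar\'e and Sobolev
inequalities. No $L_p$ theory is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the interior regularity of weak solutions to
\begin{equation}\label{system}
-u_t+D_\alpha(A^{\alpha\beta}D_\beta u+B^\alpha u)
+\hat B^\alpha D_\alpha u+Cu=\Div g+f
\end{equation}
when nothing beyond measurability is known about the dependence of the
coefficients on the last spatial variable $x^d$. The model is an elastic
body made of arbitrarily many parallel layers.

Chipot, Kinderlehrer and Vergara-Caffarelli \cite{CKV} proved that
solutions of layered elliptic systems are Lipschitz. Composites with curved
interfaces and piecewise H\"older coefficients were treated by Li and
Vogelius \cite{LV}, by Li and Nirenberg \cite{LN}, and, for parabolic
systems with coefficients smooth in $t$, by Li and Li \cite{LL}. In
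\cite{Dong}, Dong assumed only that $A$, $B$ and $g$ are Dini continuous in
the mean with respect to $z'=(t,x')$, where $x'=(x^1,\dots,x^{d-1})$. He
showed that $Du$ is bounded, and that $D_{x'}u$ and the normal flux
\[
\hat U:=A^{d\beta}D_\beta u+B^du-g_d
\]
are continuous. He also obtained the optimal H\"older estimates under a
H\"older condition in $z'$. These two results, the main theorems of
\cite{Dong}, are Theorems \ref{thm1} and \ref{thm2} below.

The proof in \cite{Dong} depends on the $L_p$ theory of Dong and Kim
\cite{DK} for systems with partially VMO coefficients. The gradient bound
is first derived for smooth solutions, by absorbing $\sup|Du|$ along a
sequence of cylinders, and is then transferred to weak solutions by
approximation. The H\"older estimate in $t$ takes a second perturbation
argument, based on partial mollification. Among later works, \cite{DXi}
deals with boundary estimates and \cite{KS} with piecewise H\"older elliptic
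systems. Dong and Xu \cite{DX1,DX2} allow more general interfaces and
measure oscillations in $L_1$. Their parabolic proof uses the $L_p$ theory,
a weak type $(1,1)$ estimate, and a second iteration for the regularity in
$t$.

Our purpose is to prove both theorems of \cite{Dong}, in full, without any
of these tools. We keep Dong's basic idea, which is to freeze the
coefficients in $z'$ and to apply Campanato's method to $(D_{x'}u,\hat U)$.
The simplification comes from three observations.

The first concerns the comparison of $u$ with a solution $w$ of the system
with frozen coefficients $\bar A(x^d)$. Since $A-\bar A$ is small only in
the mean, the usual error term $(A-\bar A)Du$ calls for higher integrability
of $Du$. However, the difference of the fluxes can be written in two ways:
\begin{equation}\label{two}
\begin{split}
ADu-\bar ADw&=AD(u-w)+(A-\bar A)Dw\\
&=\bar AD(u-w)+(A-\bar A)Du,
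\end{split}
\end{equation}
and the energy inequality lets us choose between them point by point. We
take the first in the interior, where $Dw$ is bounded, and the second in a
boundary shell selected to carry a small part of the oscillation of the
solution. Thus $Du\in L_2$ is enough, and the a priori assumption, the
absorption and the approximation of \eqref{system} all disappear.

The second is that, for the frozen system, the vector $W$ formed by the
tangential gradient and the normal flux satisfies a Caccioppoli inequality
with $W-c$ on the right, for every constant $c$. This gives the decay of the
oscillation of $W$ directly, without the auxiliary solutions subtracted in
\cite{Dong}. The third is that each component $F_\alpha$ of the flux of $u$
turns out to be regular in its own direction $x^\alpha$. The regularity in
$t$ then follows by testing the system with one bump function.

Several ingredients are borrowed. To differentiate a layered system
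tangentially, read off the normal derivative of the flux from the system,
and apply an anisotropic Sobolev inequality is the method of
\cite{CKV,LN,LL}. Our bound for $w_t$ is a variant of
\cite[Lemma 3.3]{DK}. The bump function is the usual device in the proof of
the parabolic Poincar\'e inequality; see \cite{Kr}. Selecting one shell out
of many is De Giorgi's averaging trick. The closest precedent we know for
our comparison step is the perturbation lemma \cite[Lemma 3.1]{LN}, by which
Li \cite{Li} treated elliptic systems under an $L_2$ Dini condition in all
variables without assuming that $Du$ is bounded. We do not consider the
extensions in \cite{DXi,DX1,DX2}, or the non-divergence equations discussed
at the end of \cite{Dong}.

Section \ref{sec2} contains the statements and Section \ref{sec3} two
lemmas. The Dini case is proved in Section \ref{sec4}, and the H\"older case
is read off from the same iteration in Section \ref{sec5}.

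\section{Notation and main results}\label{sec2}

In \eqref{system}, the functions $u,f,g_1,\dots,g_d$ take values in $\bR^n$,
and repeated Greek indices are summed from $1$ to $d$. The coefficients are
measurable $n\times n$ matrices of norm at most $K$, and for some $\nu>0$,
\begin{equation}\label{ell}
A^{\alpha\beta}\xi_\beta\cdot\xi_\alpha\ge\nu|\xi|^2
\quad\text{for all }\xi\in(\bR^n)^d,\qquad |A^{\alpha\beta}|\le\nu^{-1}.
\end{equation}
No symmetry is assumed. Note that \eqref{ell} gives
$|(A^{dd})^{-1}|\le\nu^{-1}$.

\subsection{Notation}
We write $z=(t,x)=(z',x^d)$, $(A\xi)_\alpha=A^{\alpha\beta}\xi_\beta$ and
$(Bu)_\alpha=B^\alpha u$. The symbol $D$ denotes the spatial gradient. Let
\[
Q_r(z_0)=(t_0-r^2,t_0)\times B_r(x_0),\qquad Q_r=Q_r(0).
\]
When the center $z_0$ is understood, $(v)_r$ is the average of $v$ over
$Q_r(z_0)$, and
\[
\|v\|_r=\big((|v|^2)_r\big)^{1/2},\qquad
\phi(v,r)=\|v-(v)_r\|_r=\min_{c}\|v-c\|_r .
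\]
A weak solution in a cylinder is a solution in the sense of distributions
such that $u$ and $Du$ are square integrable there.

\subsection{Partially Dini spaces}
For a bounded measurable $v$ on $Q_1$, let $\omega_v(R)$ be the supremum of
\[
\bigg(\frac1{|Q_r|^2}\int_{Q_r(z_0)}\int_{Q_r(z_0)}
|v(t,x',x^d)-v(s,y',x^d)|^2\,dy\,ds\,dx\,dt\bigg)^{1/2}
\]
over all $r\le R$ and $z_0$ with $Q_{2r}(z_0)\subset Q_1$. Put
$I[\omega]=\int_0^1\omega(r)r^{-1}\,dr$. We write
$v\in C^{\rm Dini}_{z'}$ if $v$ is bounded and $I[\omega_v]<\infty$. The
modulus $\omega_{v,z'}$ of \cite{Dong} is a supremum over more cylinders, so
$\omega_v\le\omega_{v,z'}$.

\subsection{H\"older spaces}
For a cylinder $Q$ and $\delta\in(0,1]$, let $|v|_{0;Q}=\|v\|_{L_\infty(Q)}$
and
\[
[v]_{\delta/2,\delta;Q}=\sup_{(t,x)\ne(s,y)\in Q}
\frac{|v(t,x)-v(s,y)|}{|t-s|^{\delta/2}+|x-y|^\delta}.
\]
Restricting the supremum to $x^d=y^d$ defines $[v]_{z',\delta/2,\delta;Q}$.
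Adding $|v|_{0;Q}$ to these seminorms gives the norms
$|v|_{\delta/2,\delta;Q}$ and $|v|_{z',\delta/2,\delta;Q}$ of
$C^{\delta/2,\delta}(Q)$ and $C^{\delta/2,\delta}_{z'}(Q)$. For
$\delta\in[0,1)$ we also use
\[
\ip{v}_{1+\delta;Q}=\sup_{(t,x)\ne(s,x)\in Q}
\frac{|v(t,x)-v(s,x)|}{|t-s|^{(1+\delta)/2}}.
\]

\subsection{Main results}
The following are Theorems 2.1 and 2.2 of \cite{Dong}. The explicit form of
the constant in the first one is a by-product of the proof.

\begin{theorem}\label{thm1}
Suppose that $A,B,g\in C^{\rm Dini}_{z'}$ and $f\in L_\infty(Q_1)$. For
every weak solution $u$ of \eqref{system} in $Q_1$, the functions $D_{x'}u$
and $\hat U$ are continuous in $\overline{Q_{1/2}}$, and
\begin{equation}\label{est1}
|u|_{1/2,1;Q_{1/2}}\le Ne^{NI[\omega_A+\omega_B]}
\big(I[\omega_g]+|g|_{0;Q_1}+|f|_{0;Q_1}+\|u\|_{L_2(Q_1)}\big),
\end{equation}
where $N=N(d,n,\nu,K)$.
\end{theorem}

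\begin{theorem}\label{thm2}
Suppose that $\delta\in(0,1)$, $A,B,g\in C^{\delta/2,\delta}_{z'}(Q_1)$ and
$f\in L_\infty(Q_1)$. Every weak solution $u$ of \eqref{system} in $Q_1$
belongs to $C^{1/2,1}(Q_{1/2})$ and satisfies
\begin{multline}\label{est2}
|Du|_{0;Q_{1/2}}+\ip{u}_{1+\delta;Q_{1/2}}
+[D_{x'}u]_{\delta/2,\delta;Q_{1/2}}+[\hat U]_{\delta/2,\delta;Q_{1/2}}\\
\le N\big(|g|_{z',\delta/2,\delta;Q_1}+|f|_{0;Q_1}+\|u\|_{L_2(Q_1)}\big),
\end{multline}
where
$N=N(d,n,\delta,\nu,K,[A]_{z',\delta/2,\delta;Q_1},[B]_{z',\delta/2,\delta;Q_1})$.
\end{theorem}

\begin{remark}
The elliptic estimates of \cite{Dong} are the special case in which nothing
depends on $t$.
\end{remark}

\section{Some auxiliary estimates}\label{sec3}

Besides the Poincar\'e and Sobolev inequalities, we take for granted two
textbook facts. First, let $a=a(t,x)$ be measurable and satisfy \eqref{ell},
and let $G,h\in L_2(Q_r)$. By J.-L.~Lions' theorem
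\cite[Theorem 10.9]{Br}, the system $v_t=\Div(aDv+G)+h$ has a unique weak
solution in $Q_r$ with zero initial and lateral values. Testing with $v$
gives the energy inequality
\begin{equation}\label{energy}
\|Dv\|_r\le N(d,n,\nu)\big(\|G\|_r+r\|h\|_r\big).
\end{equation}
Second, testing \eqref{system} with $\eta^2u$, where $\eta$ is a cutoff
function, gives Caccioppoli's inequality
\begin{equation}\label{cacc}
\|Du\|_{L_2(Q_{7/8})}\le N(d,n,\nu,K)\big\||u|+|f|+|g|\big\|_{L_2(Q_1)}.
\end{equation}

The first lemma controls oscillations in time. Part i) is the parabolic
Poincar\'e inequality.

\begin{lemma}\label{time}
Let $u$ be a weak solution of $u_t=\Div F+h$ in $Q_1$, with
$F,h\in L_2(Q_1)$. The following hold with $N=N(d,n)$.

i) If $Q_r(z_0)\subset Q_1$, then
$\phi(u,r)\le Nr(\|Du\|_r+\|F\|_r+r\|h\|_r)$.

ii) Let $\delta\in[0,1)$. Suppose that in $Q_{3/4}$ the function $u$ is
continuous, $|h|\le M$, and for each coordinate vector $e_\alpha$,
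\begin{align*}
|Du(t,x)-Du(s,x)|&\le M|t-s|^{\delta/2},\\
|F_\alpha(t,x+\lambda e_\alpha)-F_\alpha(t,x)|&\le M|\lambda|^\delta
\quad\text{(no summation)}.
\end{align*}
Then $\ip{u}_{1+\delta;Q_{1/2}}\le NM$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_0^\infty(B_r(x_0))$ with $\int\zeta=1$,
$0\le\zeta\le Nr^{-d}$ and $|D\zeta|\le Nr^{-d-1}$. The function
$\bar u(t)=\int u(t,x)\zeta(x)\,dx$ satisfies
\begin{equation}\label{mean}
\bar u'(t)=\int(h\zeta-F_\alpha D_\alpha\zeta)\,dx .
\end{equation}

i) By \eqref{mean}, the oscillation of $\bar u$ on $(t_0-r^2,t_0)$ is at most
$Nr(\|F\|_r+r\|h\|_r)$. By Poincar\'e's inequality in $x$,
$\|u-\bar u\|_r\le Nr\|Du\|_r$.

ii) Given distinct points $(t,x_0),(s,x_0)\in Q_{1/2}$, let
$r=|t-s|^{1/2}/2<1/4$. Since $\int D_\alpha\zeta\,dx^\alpha=0$, in
\eqref{mean} we may subtract from $F_\alpha$ its value at
$x^\alpha=x_0^\alpha$. Hence $|\bar u'|\le NMr^{\delta-1}$ and
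$|\bar u(t)-\bar u(s)|\le NMr^{1+\delta}$. The function
$u(t,\cdot)-u(s,\cdot)$ has Lipschitz constant at most $M(2r)^\delta$, so
its value at $x_0$ differs from its weighted average $\bar u(t)-\bar u(s)$
by at most $2Mr^{1+\delta}$.
\end{proof}

The second lemma treats systems that depend on $x^d$ only.

\begin{lemma}\label{layer}
Let $a=a(x^d)$ satisfy \eqref{ell} and let $b=b(x^d)$ be bounded. Let $w$ be
a weak solution of
\[
w_t=\Div G\quad\text{in }Q_r,\qquad G=aDw+b,
\]
and put $W=(D_{x'}w,G_d)$. Then, with $N=N(d,n,\nu)$,
\[
|W|_{0;Q_{r/4}}\le N\|W\|_r,\qquad
\phi(W,\tau r)\le N\tau\phi(W,r)\quad\text{for }0<\tau\le1/4 .
\]
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Both claims follow, with $c=(W)_1$, once we show that
for every constant $c=(c_1,\dots,c_d)$,
\begin{equation}\label{lip}
|W_t|+|DW|\le N\|W-c\|_{L_2(Q_{3/4})}\quad\text{in }Q_{1/4}.
\end{equation}
Write $\partial=(D_t,D_{x'})$. Mollification in $z'$, with a kernel that
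uses only earlier times, preserves the system in $Q_{3/4}$ and replaces $W$
by its mollification. As \eqref{lip} passes to the limit, we may assume that
$\partial^kw$ and $D\partial^kw$ are in $L_2(Q_{3/4})$ for all $k$. For
$k\ge1$, each component of $\partial^kw$ then solves the system with $b=0$,
and its associated vector is the corresponding component of $\partial^kW$.

Since $a^{dd}$ is invertible, for each $x^d$ the map
\[
\xi\mapsto\big(\xi_1,\dots,\xi_{d-1},(a\xi+b)_d\big),
\]
which sends $Dw$ to $W$, is an affine bijection. Its linear part and the
inverse of the linear part are bounded by $N$. In particular,
$|\partial W|$ and $|D\partial w|$ are comparable. Let $\xi(x^d)$ be the
preimage of $c$, and let $p=a\xi+b$. Then $p$ depends only on $x^d$ and
$p_d=c_d$ is constant, so $\Div p=0$. Therefore
\begin{equation}\label{shift}
w_t=\Div(G-p),\qquad |G-p|=|a(Dw-\xi)|\le N|W-c|.
\end{equation}

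Put $Z=(w_t,\partial W)$. We claim that for $1/2\le\rho<R\le3/4$,
\begin{equation}\label{tang}
\|Z\|_{L_2(Q_\rho)}\le N(d,n,\nu,\rho,R)\|W-c\|_{L_2(Q_R)}.
\end{equation}
Take a smooth $\eta$ with $0\le\eta\le1$ that equals $1$ on $Q_\rho$ and
vanishes near the parabolic boundary of $Q_R$. Let $\|\cdot\|$ be the norm
of $L_2(Q_R)$. If $v$ is $w_t$ or $D_jw-c_j$ with $j<d$, then
$v_t=\Div(aDv)$, and testing with $\eta^4v$ gives
\[
\|D(\eta^2v)\|\le N\|\eta v\|.
\]
So \eqref{tang} follows if $\|\eta v\|\le N\|W-c\|$. This is obvious for
$v=D_jw-c_j$. For $v=w_t$, test \eqref{shift} with $\eta^2w_t$:
\[
\|\eta w_t\|^2\le N\|W-c\|\,\|D(\eta^2w_t)\|\le N\|W-c\|\,\|\eta w_t\|.
\]
This proves \eqref{tang}. Applied to $\partial^kw$ with $c=0$, it bounds
$\partial^kZ$ by $\partial^kW$, which is a part of $\partial^{k-1}Z$. By
induction,
\begin{equation}\label{high}
\|\partial^kZ\|_{L_2(Q_{1/2})}\le N\|W-c\|_{L_2(Q_{3/4})},
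\qquad 0\le k\le d+1.
\end{equation}

For the normal derivatives, note that $D_dw_t$ and $D_dD_{x'}w$ are
components of $D\partial w$, while the system reads
$D_dG_d=w_t-\sum_{j<d}(aDD_jw)_j$. Hence
\begin{equation}\label{normal}
|D_dw_t|+|D_dW|\le N|Z|.
\end{equation}
The same inequality for $\partial^kw$ and $\partial^{k+1}w$ gives
$|D_d\partial^kZ|\le N(|\partial^kZ|+|\partial^{k+1}Z|)$. The set
$\{-1/16<t<0,\ |x'|<1/4,\ |x^d|<1/4\}$ lies between $Q_{1/4}$ and $Q_{1/2}$.
On it we use the embeddings $H^1\subset L_\infty$ in $x^d$ and
$H^d\subset L_\infty$ in the $d$ variables $z'$, and get
\[
|Z|_{0;Q_{1/4}}
\le N\sum_{k=0}^{d}\big\||\partial^kZ|+|D_d\partial^kZ|\big\|_{L_2(Q_{1/2})}
\le N\sum_{k=0}^{d+1}\|\partial^kZ\|_{L_2(Q_{1/2})}.
\]
With \eqref{high} and \eqref{normal}, this yields \eqref{lip}.
\end{proof}

\section{Systems with partially Dini coefficients}\label{sec4}

In this section $u$ is a weak solution of \eqref{system} in $Q_1$. By
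linearity we may assume that
\begin{equation}\label{norm}
|g|_{0;Q_1}+|f|_{0;Q_1}+\|u\|_{L_2(Q_1)}\le1 .
\end{equation}
We fix $\delta\in[0,1)$, and $N$ denotes constants that depend only on
$d,n,\nu,K$ and $\delta$. Theorem \ref{thm1} needs only $\delta=0$. The
other values will serve in Section \ref{sec5}. Set
\begin{gather*}
F=ADu+Bu-g,\qquad h=\hat B^\alpha D_\alpha u+Cu-f,\qquad
V=(u,D_{x'}u,\hat U),\\
\omega(r)=r+\omega_A(r)+\omega_B(r)+\omega_g(r).
\end{gather*}
Then $u_t=\Div F+h$, $F_d=\hat U$, and $\omega\le N$ on $(0,1]$. From
\begin{equation}\label{Dd}
D_du=(A^{dd})^{-1}\Big(\hat U-\sum_{j<d}A^{dj}D_ju-B^du+g_d\Big)
\end{equation}
we see that
\begin{equation}\label{byV}
|Du|+|F|+|h|\le N(1+|V|).
\end{equation}
Both theorems come from the next lemma.

\begin{lemma}\label{decay}
There is $\tau=\tau(d,n,\nu,K,\delta)\in(0,1/8]$ such that, whenever
$Q_{2r}(z_0)\subset Q_1$,
\[
\phi(V,\tau r)\le\tfrac12\tau^\delta\phi(V,r)
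+N\omega(r)\big(1+\|V\|_r\big).
\]
\end{lemma}

\begin{proof}
Move $z_0$ to the origin and write $\phi=\phi(V,r)$, $\omega=\omega(r)$ and
$m=1+\|V\|_r$. An integer $J\ge1$ and the number $\tau\le 1/8$ will be
chosen at the end. Until then $N$ depends on neither, and $N_J$ may depend
on $J$.

\emph{The shell.} Let $\kappa=r/(2J)$. The $J$ shells
$Q_\rho\setminus Q_{\rho-\kappa}$, where $\rho=r/2+j\kappa$ and
$1\le j\le J$, are disjoint subsets of $Q_r$. One of them,
$S=Q_\rho\setminus Q_{\rho-\kappa}$, carries at most the fraction $1/J$ of
$\int_{Q_r}|V-(V)_r|^2$. Fix this $\rho$. Since $r/2\le\rho\le r$, we have
$\|\cdot\|_\rho\le N\|\cdot\|_r$, and so
\begin{equation}\label{shell}
\|\chi_S(V-(V)_r)\|_\rho\le NJ^{-1/2}\phi .
\end{equation}

\emph{The frozen system.} Let $\bar A(x^d)$ be the average of $A(s,y',x^d)$
over $(s,y)\in Q_r$. It satisfies \eqref{ell}, and
$\|A-\bar A\|_r\le\omega$ by Jensen's inequality. Define $\bar B$ and
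$\bar g$ in the same way, and put $b=\bar B(u)_r-\bar g$ and
\[
e=Bu-g-b=B\big(u-(u)_r\big)+(B-\bar B)(u)_r-(g-\bar g).
\]
Lemma \ref{time} i) and \eqref{byV} give $\phi(u,r)\le Nrm$. Thus
\begin{equation}\label{lower}
|b|\le Nm,\qquad \phi(u,r)+\|e\|_r+r\|h\|_r\le N\omega m .
\end{equation}
Let $v$ be the solution, with zero initial and lateral values, of
\[
v_t=\Div\big(\bar ADv+(A-\bar A)Du+e\big)+h\quad\text{in }Q_\rho .
\]
Then $w=u-v$ solves $w_t=\Div G$ in $Q_\rho$, where $G=\bar ADw+b$. Let
$W=(D_{x'}w,G_d)$. By \eqref{energy}, \eqref{byV} and \eqref{lower},
$\|Dv\|_\rho\le Nm$, and hence $\|W\|_\rho\le Nm$. Lemma \ref{layer} in the
cylinders $Q_\kappa(z)\subset Q_\rho$, $z\in Q_{\rho-\kappa}$, now gives
\begin{equation}\label{inner}
|Dw|\le N(|W|+|b|)\le N_Jm\quad\text{in }Q_{\rho-\kappa}.
\end{equation}

\emph{The comparison.} Define
\[
(a,H)=\begin{cases}(A,Dw)&\text{in }Q_{\rho-\kappa},\\
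(\bar A,Du)&\text{in }S.\end{cases}
\]
Then $a$ satisfies \eqref{ell}, and by \eqref{two},
\[
v_t=\Div(F-G)+h,\qquad F-G=aDv+(A-\bar A)H+e\quad\text{in }Q_\rho .
\]
By \eqref{inner} and \eqref{byV}, $|H|\le N_Jm+N\chi_S|V-(V)_r|$. We
multiply by $|A-\bar A|$, and use $\|A-\bar A\|_r\le\omega$ in the first term
and $|A-\bar A|\le N$ and \eqref{shell} in the second:
\[
\|(A-\bar A)H\|_\rho\le N_J\omega m+NJ^{-1/2}\phi .
\]
By \eqref{energy}, now with the coefficients $a$, and by \eqref{lower}, a
bound of the same form holds for $\|Dv\|_\rho$, and therefore for
$\|F-G\|_\rho$. Put $\tilde W=((u)_r,W)$. Since
$V-\tilde W=(u-(u)_r,D_{x'}v,F_d-G_d)$, we conclude that
\begin{equation}\label{compare}
\|V-\tilde W\|_\rho\le N_J\omega m+NJ^{-1/2}\phi .
\end{equation}

Finally, $\tau r\le\rho/4$, so Lemma \ref{layer} gives
\[
\phi(\tilde W,\tau r)\le N\tau\phi(\tilde W,\rho)
\le N\tau\big(\phi+\|V-\tilde W\|_\rho\big).
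\]
Together with \eqref{compare}, this yields
\begin{align*}
\phi(V,\tau r)&\le\phi(\tilde W,\tau r)+\tau^{-(d+2)/2}\|V-\tilde W\|_\rho\\
&\le N_1\big(\tau+\tau^{-(d+2)/2}J^{-1/2}\big)\phi
+N_J\tau^{-(d+2)/2}\omega m,
\end{align*}
where $N_1=N_1(d,n,\nu,K)$. Choose $\tau$ so that
$N_1\tau\le\tau^\delta/4$, and then $J$ so that
$\tau^{-(d+2)/2}J^{-1/2}\le\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $r_k=\tau^k/8$ and $L=\tau^{-(d+2)/2}$. Since $\omega$ is nondecreasing
and the intervals $(r_k,2r_k)$ are disjoint,
$\sum_{k\ge0}\omega(r_k)\le2I[\omega]<\infty$. For
$z_0\in\overline{Q_{3/4}}$ we have $Q_{2r_0}(z_0)\subset Q_1$. We regard
$c_k=(V)_{r_k}$ and $\phi_k=\phi(V,r_k)$ as functions of such a center
$z_0$. They satisfy
\begin{equation}\label{step}
|c_{k+1}-c_k|\le\|V-c_k\|_{r_{k+1}}\le L\phi_k .
\end{equation}

\emph{Step 1: Boundedness of the averages.} Let $E_k=1+|c_k|+2L\phi_k$, so
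that $1+\|V\|_{r_k}\le E_k$. By \eqref{step} and Lemma \ref{decay},
\[
E_{k+1}\le1+|c_k|+L\phi_k+2L\big(\tfrac12\phi_k+N\omega(r_k)E_k\big)
=\big(1+2LN\omega(r_k)\big)E_k .
\]
Also $E_0\le N$ by \eqref{cacc} and \eqref{norm}. Hence, for all $k$ and
$z_0$,
\begin{equation}\label{bound}
E_k\le M:=Ne^{NI[\omega]}.
\end{equation}

\emph{Step 2: Continuity of $V$.} Let $\sigma_k=\sup_{z_0}\phi_k\le M$. By
Lemma \ref{decay} and \eqref{bound},
\begin{equation}\label{rec}
\sigma_{k+1}\le\tfrac12\tau^\delta\sigma_k+NM\omega(r_k).
\end{equation}
Summing in $k$ shows that $\sum_k\sigma_k<\infty$. By \eqref{step}, the
continuous functions $c_k$ converge uniformly on $\overline{Q_{3/4}}$. Being
averages of $V$ over shrinking cylinders, they also converge to $V$ in
$L_2(Q_{3/4})$. Thus, after a change on a null set, $V$ is continuous on
$\overline{Q_{3/4}}$, and there
\begin{equation}\label{tail}
|V|\le M,\qquad |V-c_k|\le L\sum_{j\ge k}\sigma_j .
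\end{equation}

\emph{Step 3: Proof of \eqref{est1}.} Take $\delta=0$. By \eqref{byV} and
\eqref{tail}, $|u|+|Du|+|F|+|h|\le NM$ in $Q_{3/4}$. Lemma \ref{time} ii)
gives $\ip{u}_{1;Q_{1/2}}\le NM$, and so $|u|_{1/2,1;Q_{1/2}}\le NM$. If we
normalize the sum in parentheses in \eqref{est1} to be $1$, then
\eqref{norm} holds and $I[\omega]\le2+I[\omega_A+\omega_B]$. This gives
\eqref{est1}.
\end{proof}

\section{Systems with partially H\"older coefficients}\label{sec5}

We now prove Theorem \ref{thm2}, and let $N$ depend on the quantities listed
there. Normalize the sum in parentheses in \eqref{est2} to be $1$. Then
\eqref{norm} holds and $\omega(r)\le Nr^\delta$ on $(0,1]$. Theorem
\ref{thm1} shows that $u\in C^{1/2,1}(Q_{1/2})$ and $|Du|_{0;Q_{1/2}}\le N$.
Steps 1 and 2 of its proof apply with the given $\delta$, and $M\le N$.

\subsection{Estimate of $D_{x'}u$ and $\hat U$}
Dividing \eqref{rec} by $r_{k+1}^\delta$, we get
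\[
r_{k+1}^{-\delta}\sigma_{k+1}\le\tfrac12r_k^{-\delta}\sigma_k+N .
\]
So $\sigma_k\le Nr_k^\delta$, and $|V-c_k|\le Nr_k^\delta$ by \eqref{tail}.

Take distinct $z_1,z_2\in Q_{3/4}$ with $t_1\le t_2$, and let
$\ell=|x_1-x_2|+|t_1-t_2|^{1/2}$. If $\ell\le r_1$, pick $k\ge0$ with
$r_{k+2}<\ell\le r_{k+1}$. Then $Q_{r_{k+1}}(z_1)\subset Q_{r_k}(z_2)$, so
$|c_{k+1}(z_1)-c_k(z_2)|\le L\sigma_k$ as in \eqref{step}. Consequently
\[
|V(z_1)-V(z_2)|\le Nr_k^\delta\le N\ell^\delta .
\]
If $\ell>r_1$, the bound $N\ell^\delta$ follows from $|V|\le N$. Hence
\begin{equation}\label{holder}
|V|_{\delta/2,\delta;Q_{3/4}}\le N,
\end{equation}
which contains the estimates of $D_{x'}u$ and $\hat U$.

\subsection{Estimate of $\ip{u}_{1+\delta}$}
By \eqref{holder}, \eqref{Dd} and the assumptions on $A$, $B$ and $g$, the
norms of $Du$ and $F$ in $C^{\delta/2,\delta}_{z'}(Q_{3/4})$ are at most
$N$. In particular, $Du$ is $C^{\delta/2}$ in $t$, and $F_j$ is $C^\delta$
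in $x^j$ for $j<d$. The remaining component $F_d=\hat U$ is $C^\delta$ in
$x^d$ by \eqref{holder}, and $|h|\le N$ by \eqref{byV}. Lemma \ref{time} ii)
therefore gives $\ip{u}_{1+\delta;Q_{1/2}}\le N$. This completes the proof
of Theorem \ref{thm2}. \qed

\end{document}
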